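\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Opt}{\operatorname{Opt}_c}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\stackrel{w}{\longrightarrow}}

\begin{document}
\title{Central Limit Theorems for Optimal Transport Costs\\ Beyond Finite Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
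\maketitle

\begin{abstract}
When $P$ has finite support, the empirical optimal transport cost between $P$ and $Q$, centered at its population value, is known to converge at rate $\sqrt n$ to the supremum of a Gaussian process over the optimal potentials. We study this limit for arbitrary probabilities on Polish spaces and any Borel cost dominated by $a(x)+b(y)$, with $a,b$ square integrable. We prove that the two one-sample limit theorems and the two-sample limit theorem are equivalent, and we give a necessary and sufficient condition for them. Let $R(t)$ be the increase of the optimal cost when plans must satisfy $\pi\le t\,P\otimes Q$. The limit theorems hold if $\int_1^\infty R(t)t^{-1/2}dt<\infty$, and only if $R(t)=o(t^{-1/2})$. Neither condition can be improved. The main tool is a two-sided bound on the bias in terms of $R$, with universal constants. As applications we treat countably supported $P$ with arbitrary $Q$, and Wasserstein costs in dimension at most three with unbounded supports.
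\end{abstract}

\section{Introduction}

In statistical applications the transport cost between two distributions is computed from samples. Tests and confidence intervals then require the limit law of the estimation error, centered at the population value. This paper determines when that error has its natural limit at rate $\sqrt n$.

Let $P$ and $Q$ be Borel probabilities on Polish spaces $\mathcal X$ and $\mathcal Y$, and let $\Pi(P,Q)$ be the set of their couplings. We write $\mu f=\int f\,d\mu$ and $(f\oplus g)(x,y)=f(x)+g(y)$. The optimal transport cost for a Borel function $c:\mathcal X\times\mathcal Y\to\R$ is
\[
\T_c(P,Q)=\inf_{\pi\in\Pi(P,Q)}\pi c .
\]
Our only standing assumption is that, for some finite nonnegative Borel functions $a,b$,
\begin{equation}\label{M}\tag{M}
|c|\le a\oplus b,\qquad Pa^2<\infty,\qquad Qb^2<\infty .
\end{equation}
The cost $c=a\oplus b$ shows that second moments cannot be dispensed with. Let $P_n$ and $Q_m$ be the empirical measures of independent i.i.d.\ samples $X_1,\dots,X_n$ from $P$ and $Y_1,\dots,Y_m$ from $Q$.

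Limit theorems centered at the \emph{expected} empirical cost hold in any dimension when the potentials are unique, see \cite{dBL,dBGL}. Centering at $\T_c(P,Q)$ requires control of the bias. This was achieved on finite spaces in \cite{SM}, and on countable spaces, under weighted summability conditions, in \cite{TSM}. Our starting point is Theorem~2.4 of del Barrio, Gonz\'alez-Sanz and Loubes \cite{source}. It gives the limits of $\T_c(P_n,Q)$, $\T_c(P,Q_m)$ and $\T_c(P_n,Q_m)$ for finitely supported $P$ and arbitrary $Q$. Each limit is the supremum of a Gaussian process over the optimal potentials.

The closest general result is due to Hundrieser, Klatt, Staudt and Munk \cite{HKSM}. It gives the same limits for bounded continuous costs, under an equicontinuity condition, when the class of all $c$-concave functions is Donsker for \emph{each} sampled marginal. This covers countable spaces, bounded regular costs in dimension at most three and, through the lower complexity adaptation principle of \cite{HSM}, the case where one support is a compact manifold of low dimension. For unbounded costs, Staudt and Hundrieser \cite{SH} obtained rates of convergence under moment conditions that are sharp up to an arbitrarily small exponent. See \cite{survey} for a survey, which includes the one-dimensional theory, and \cite{GMS,Kono} for recent limit theorems for potentials in smooth settings.

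We use neither regularity of $c$ nor entropy of a class of functions. Instead we use the capacity constrained transport problem (see \cite{KM}) and its gap to the unconstrained one,
\begin{equation}\label{defR}
\T_c^t=\inf\{\pi c:\ \pi\in\Pi(P,Q),\ \pi\le t\,P\otimes Q\},\qquad R(t)=\T_c^t-\T_c(P,Q),\qquad t\ge1 .
\end{equation}
If $P$ has finite support, then $R(t)=0$ for large $t$. Our results are the following.
\begin{itemize}
\item \textbf{Equivalence} (Theorem~\ref{main}). Under \eqref{M} alone, each of the three limit theorems implies the other two. As in Donsker's theorem, sample continuity of the limit process is part of the statement. They hold if and only if stratifying the sample on finite partitions removes the bias at order $n^{-1/2}$. In particular, one of the two Donsker hypotheses in \cite{HKSM} is enough for all three limits.
\item \textbf{An optimal criterion} (Theorem~\ref{main}, Proposition~\ref{sharp}). The limit theorems hold if $\int_1^\infty R(t)t^{-1/2}dt<\infty$, and only if $R(t)=o(t^{-1/2})$. No weaker bound on $R$ is sufficient and no stronger one is necessary.
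\item \textbf{The bias} (Theorem~\ref{bias}). For every $n$,
\[
R(n)\le E\T_c(P_n,Q_n)-\T_c(P,Q)\le\frac2{\sqrt n}\Big(Pa+Qb-\T_c(P,Q)+\int_1^nR(t)\frac{dt}{\sqrt t}\Big).
\]
\end{itemize}
Section~\ref{sec:app} contains applications. For bounded costs, the finite support in \cite{source} can be replaced by $\sum_i\sqrt{p_i}<\infty$, where the $p_i$ are the weights of a discrete $P$, with no condition on $Q$. For the quadratic cost on $\R^d$ with $d\le3$, the limit theorems hold for all $P$ and $Q$ with a finite moment of order $4+\eps$. For $d\ge4$ they fail for every absolutely continuous pair.

Several ingredients come from elsewhere. Linearization by the Efron--Stein inequality was introduced in this context in \cite{dBL}. Lemma~\ref{basic}(c) is the analysis of the \textsc{fair-bias} online matching algorithm of \cite{GGPW}; see also \cite{CKKZ}. Our passage from local to global estimates is modelled on the oscillation theorem of It\^o and Nisio \cite{IN}. The estimates of $R$ in Section~\ref{sec:app} adapt the block approximation and Minty's change of variables as they are used for regularized transport in \cite{CDPS,CPT,EN}. For regularized costs, the bias has been bounded through the density of the optimal plan in \cite{Stromme,GNS}. Our bound for the unregularized cost rests on a different argument, a covariance inequality for the unmatched points of a random matching (Lemma~\ref{matching}).

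\section{Central Limit Theorems for general distributions}

\subsection{Optimal transport as a limit of constrained programs}

The empirical costs do not change when $c$ is modified on a $P\otimes Q$-null set. The relevant dual problem is therefore
\begin{equation}\label{dual}
S_c=\sup\{Pf+Qg:\ f\in L^1(P),\ g\in L^1(Q),\ f\oplus g\le c\quad P\otimes Q\text{-a.e.}\}.
\end{equation}
Let $\Opt$ be the set of maximizers such that $f\le a$ and $g\le b$ a.e. This is only a normalization. Indeed, a feasible pair has $\operatorname{ess\,sup}(f-a)+\operatorname{ess\,sup}(g-b)\le0$, so some shift $(f+s,g-s)$ satisfies both bounds. Lemmas stated without proof are proved in the Appendix.

\begin{Lemma}\label{duality}
Under \eqref{M}, $\T_c^t\downarrow S_c$ as $t\to\infty$, and $E\T_c(P_n,Q_n)\to S_c$. The set $\Opt$ is nonempty and weakly compact in $L^2(P)\times L^2(Q)$.
\end{Lemma}

\begin{Remark}
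Thus $S_c\ge\T_c(P,Q)$, with equality exactly when $R(t)\to0$. If $P$ is countably supported, or if $c$ is continuous in $x$, equality holds and $\Opt$ consists of the usual optimal potentials. To see this, take a feasible pair and let $\mathcal X_0$ be the set of $x$ with $f(x)+g\le c(x,\cdot)$ $Q$-a.e. The exceptional set can be chosen independently of $x$: use the atoms in the first case, and a countable dense subset of the graph of $f|_{\mathcal X_0}$ in the second. Setting $f$ and $g$ equal to $-\infty$ on null sets then makes the pair feasible everywhere.
\end{Remark}

Fix increasing sequences $(\mathcal A_k)_{k\ge0}$ and $(\mathcal B_k)_{k\ge0}$ of finite Borel partitions of $\mathcal X$ and $\mathcal Y$ that start from the trivial partitions and generate the Borel $\sigma$-fields. Cells of probability zero are discarded. We denote by $f^{[k]}$, $g^{[k]}$, $c^{[k]}$ the conditional expectations given these partitions under $P$, $Q$, $P\otimes Q$. We write $\mu(f|A)=\mu(f\ind_A)/\mu(A)$.

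A \emph{stratified sample} of level $k$, with positive counts $\bn=(n_A)_{A\in\mathcal A_k}$, consists of independent points, $n_A$ of which have law $P(\cdot|A)$. Let $\tilde P_{\bn}$ give mass $P(A)/n_A$ to each sample point in $A$. Define $\tilde Q_{\bmm}$ likewise from an independent sample. The proportional counts are
\[
\bn(t)=(\lceil tP(A)\rceil)_{A\in\mathcal A_k},\qquad \bmm(t)=(\lceil tQ(B)\rceil)_{B\in\mathcal B_k}.
\]
Given its cell counts, an i.i.d.\ sample is a stratified sample, up to order.

\subsection{Main results: equivalence of the three limits and an integral criterion}

Let $\G_P$ and $\G_Q$ be independent centered Gaussian processes on $L^2(P)$ and $L^2(Q)$, with covariances $\operatorname{Cov}_P$ and $\operatorname{Cov}_Q$. We call $\G_P$ \emph{sample continuous} if it has a version whose paths on $\{f:(f,g)\in\Opt\}$ are bounded and uniformly continuous for the $L^2(P)$ distance. The same term applies to $\G_Q$, and suprema refer to these versions. Sample continuity is automatic when the potentials are unique up to constants.

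\begin{Theorem}\label{main}
Under \eqref{M}, the following statements are equivalent.
\begin{enumerate}[(i)]
\item \textbf{(One sample from $P$)} $\G_P$ is sample continuous and
\[
\sqrt n\,\big(\T_c(P_n,Q)-\T_c(P,Q)\big)\wto\sup_{(f,g)\in\Opt}\G_P(f).
\]
\item \textbf{(One sample from $Q$)} $\G_Q$ is sample continuous and
\[
\sqrt m\,\big(\T_c(P,Q_m)-\T_c(P,Q)\big)\wto\sup_{(f,g)\in\Opt}\G_Q(g).
\]
\item \textbf{(Two samples)} Both processes are sample continuous and, whenever $n,m\to\infty$ with $\frac m{n+m}\to\lambda\in(0,1)$,
\[
\sqrt{\frac{nm}{n+m}}\,\big(\T_c(P_n,Q_m)-\T_c(P,Q)\big)\wto\sup_{(f,g)\in\Opt}\big(\sqrt\lambda\,\G_P(f)+\sqrt{1-\lambda}\,\G_Q(g)\big).
\]
\item \textbf{(Stratification removes the bias)} For stratified samples of level $k$,
\[
\lim_{k\to\infty}\limsup_{t\to\infty}\sqrt t\,\big(E\T_c(\tilde P_{\bn(t)},Q)-\T_c(P,Q)\big)=0 .
\]
\end{enumerate}
These statements hold if
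\begin{equation}\label{integral}
\int_1^\infty R(t)\,\frac{dt}{\sqrt t}<\infty,
\end{equation}
and they imply that $\sqrt t\,R(t)\to0$.
\end{Theorem}

If the optimal pair $(f,g)$ is unique up to constants, the limit in (iii) is centered normal with variance $\lambda\Var_P(f)+(1-\lambda)\Var_Q(g)$.

\subsection{Proof of Theorem~\ref{main}}

The plan is to confine the empirical potentials below finitely many brackets. Each bracket defines a new transport problem, whose bias is small. After a fine stratification these finitely many costs concentrate around their means, so that their maximum also has small bias.

We assume \eqref{M} throughout. Constants $C_k$ may depend on the level $k$ and on $P,Q,c$, but not on sample sizes. We start with three elementary estimates.

\begin{Lemma}\label{basic}
\begin{enumerate}[(a)]
\item Let $c\le\bar f\oplus\bar g$. Let $\mu'\ge(1-\delta)\mu$ and $\nu'\ge(1-\delta)\nu$ be probabilities under which the functions involved are integrable, with $0\le\delta\le1$. Then
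\[
\T_c(\mu',\nu')\le(1-\delta)\T_c(\mu,\nu)+(\mu'-(1-\delta)\mu)\bar f+(\nu'-(1-\delta)\nu)\bar g .
\]
\item $\Var\T_c(P_n,Q_m)\le C(1/n+1/m)$ for $n,m\le\infty$, where $P_\infty=P$ and $Q_\infty=Q$.
\item $E\T_c(P_n,Q_n)\le\frac1n\sum_{r=1}^nE\T_c(P_r,Q)$.
\end{enumerate}
\end{Lemma}

For stratified samples of level $k$, set
\begin{align*}
\beta_c(\bn,\bmm)&=E\T_c(\tilde P_{\bn},\tilde Q_{\bmm})-S_c,&\sigma_k(c)&=\limsup_{t\to\infty}\sqrt t\,\beta_c(\bn(t),\bmm(t)),\\
\beta_c(\bn)&=E\T_c(\tilde P_{\bn},Q)-S_c,&\sigma'_k(c)&=\limsup_{t\to\infty}\sqrt t\,\beta_c(\bn(t)).
\end{align*}

\begin{Lemma}\label{strat}
\begin{enumerate}[(a)]
\item $0\le\beta_c(\bn)\le\beta_c(\bn,\bmm)$, and both are nonincreasing in each count.
\item If the cell masses $(P(A))_A$ and $(Q(B))_B$ in $\tilde P_{\bn}$ and $\tilde Q_{\bmm}$ are replaced by probability vectors within $\delta$ of them in the maximum norm, the expected one-sample and two-sample costs change by at most $C_k\delta$.
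\item $\sigma_k(c)\le\sqrt2\,\limsup_n\sqrt n\,(E\T_c(P_n,Q_n)-S_c)$ for every $k$.
\item $\T_c^t\le E\T_c(\tilde P_{\bn},Q)$ whenever $t\ge\max_An_A/P(A)$.
\end{enumerate}
\end{Lemma}

For $(f,g)\in\Opt$ and $l\ge1$, define the brackets
\[
\bar f_l(x)=\min_{B\in\mathcal B_l}Q\big(c(x,\cdot)-g\,\big|\,B\big)+\frac{1+a(x)}l,\qquad
\bar g_l(y)=\min_{A\in\mathcal A_l}P\big(c(\cdot,y)-f\,\big|\,A\big)+\frac{1+b(y)}l .
\]
They are square integrable, decrease with $l$, and dominate $f$ and $g$ a.e. By martingale convergence $(\lim_l\bar f_l,g)$ is feasible in \eqref{dual}, so optimality forces $\lim_l\bar f_l=f$ a.e. The same holds for $g$, and hence
\[
\Delta_l:=P\bar f_l+Q\bar g_l-S_c\downarrow0 .
\]
The \emph{localized cost} $c_l=c\wedge(\bar f_l\oplus\bar g_l)$ satisfies \eqref{M} with a larger envelope. Since $f\oplus g\le c_l\le c$ a.e., we have $S_{c_l}=S_c$.

We need to follow the empirical potentials under slightly more general sampling. An \emph{admissible scheme} is a sequence $(\mu_n,\nu_n)$ of uniform measures on two independent samples of independent points, with the following properties. The sample sizes tend to infinity, with ratio bounded away from $0$ and $\infty$. For some fixed $k$, each point of the first sample has law $P$ or $P(\cdot|A)$ with $A\in\mathcal A_k$, and $E\mu_n(A)\to P(A)$ for these cells. The second sample satisfies the analogous condition. We denote by $(f_n,g_n)$ a dual solution of the finite linear program $\T_c(\mu_n,\nu_n)$, defined on the sample points. It is chosen as a measurable function of $(\mu_n,\nu_n)$, with $f_n\le a$ and $g_n\le b$. On the support of an optimal plan $f_n\oplus g_n=c$, and therefore
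\begin{equation}\label{envelope}
|f_n(x)|\le a(x)+2b(y),\qquad|g_n(y)|\le2a(x)+b(y)\qquad\text{on that support.}
\end{equation}

\begin{Lemma}\label{pot}
\begin{enumerate}[(a)]
\item In any admissible scheme, $\T_c(\mu_n,\nu_n)\to S_c$ in probability. For all $l$ and $\eps>0$, with probability tending to one there is $(f,g)\in\Opt$ such that $|\mu_n(f_n|A)-P(f|A)|<\eps$ and $|\nu_n(g_n|B)-Q(g|B)|<\eps$ for all cells of level at most $l$.
\item Assign a positive integer $l(f,g)$ to each $(f,g)\in\Opt$. There is a finite set $F\subset\Opt$ with the following property. In any admissible scheme, with probability tending to one, some $(f,g)\in F$ satisfies $f_n\le\bar f_{l(f,g)}$ and $g_n\le\bar g_{l(f,g)}$ at all sample points.
\end{enumerate}
\end{Lemma}

The last lemma concerns one particular admissible scheme, the \emph{nearly stratified scheme} of level $k$. Draw $n_A^0=\lfloor(n-\sqrt n)P(A)\rfloor$ points from $P(\cdot|A)$ for each $A\in\mathcal A_k$, and $r=n-\sum_An_A^0$ further points from $P$. Do the same for $Q$. Let $\bN,\bM$ be the resulting cell counts, and let $\hat\T_c$ be the cost between the two uniform measures.

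\begin{Lemma}\label{variance}
In the nearly stratified scheme, $\lim_{k\to\infty}\limsup_{n\to\infty}n\,E\Var(\hat\T_c\,|\,\bN,\bM)=0$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be one of the normalized statistics in (i)--(iii). By Lemma~\ref{basic}(b), if $Z$ converges in law then it is bounded in $L^2$ and its mean converges. With Lemmas~\ref{duality} and~\ref{strat}(d), this shows that each of (i)--(iv) implies $S_c=\T_c(P,Q)$. So does \eqref{integral}. We may therefore assume this equality, and we call the common value $S$.

Let $(f^j,g^j)_{j\ge1}$ be $L^2$-dense in $\Opt$. Let $L_J$ be the maximum over $j\le J$ of the linear statistic that corresponds to $Z$. For instance, in case (i), $L_J=\max_{j\le J}\sqrt n(P_n-P)f^j$. Weak duality gives $Z\ge L_J$ a.s. By the multivariate CLT, $L_J$ converges in law, together with its mean, to the corresponding Gaussian maximum. Thus, if the limit process is sample continuous and $Z_\infty$ is its supremum,
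\begin{equation}\label{sandwich}
Z\wto Z_\infty\quad\Longleftrightarrow\quad\limsup EZ\le EZ_\infty\quad\Longleftrightarrow\quad\lim_{J\to\infty}\limsup E|Z-L_J|=0 .
\end{equation}
Moreover, $\G_P$ is sample continuous if and only if
\begin{equation}\label{cont}
\lim_{k\to\infty}E\sup_j\big|\G_P\big(f^j-(f^j)^{[k]}\big)\big|=0 .
\end{equation}
Indeed, under \eqref{cont} the process is, along a subsequence, an a.s.\ uniform limit of bounded Lipschitz maps. Conversely, by the theorems of Sudakov and Fernique (see \cite{LT}), a sample continuous version is an integrable random element of a separable Banach space. The map $f\mapsto\G_P(f^{[k]})$ is its conditional expectation given $(\G_P(\ind_A))_{A\in\mathcal A_k}$, and martingale convergence gives \eqref{cont}.

The proof passes through the following local condition:
\begin{equation}\label{Loc}\tag{Loc}
\lim_{l\to\infty}\limsup_{n\to\infty}\sqrt n\,\big(E\T_{c_l}(P_n,Q_n)-S\big)=0\qquad\text{for every }(f,g)\in\Opt .
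\end{equation}

\smallskip\noindent\emph{Step 1: \eqref{integral} implies \eqref{Loc}.}
We have $0\le\T^t_{c_l}-S\le R(t)\wedge\Delta_l$. Theorem~\ref{bias} below, applied to $c_l\le\bar f_l\oplus\bar g_l$ with $\tau=S$, gives
\[
0\le\sqrt n\,\big(E\T_{c_l}(P_n,Q_n)-S\big)\le2\Delta_l+2\int_1^\infty\big(R(t)\wedge\Delta_l\big)\frac{dt}{\sqrt t}.
\]
The right side tends to $0$ by dominated convergence.

\smallskip\noindent\emph{Step 2: (iv) implies \eqref{Loc}.}
Let $\bN$ be the level $k$ counts of $X_1,\dots,X_n$, and put $\delta=\max_A(1-P_n(A)/P(A))$. Then $P_n\ge(1-\delta)\tilde P_{\bN}$. If a cell is empty, then $\delta=1$ and terms with the factor $1-\delta$ are read as zero. Lemma~\ref{basic}(a) for $c_l$, together with $c_l\le c$, gives
\[
\T_{c_l}(P_n,Q)\le(1-\delta)\T_c(\tilde P_{\bN},Q)+\big(P_n-(1-\delta)\tilde P_{\bN}\big)\bar f_l+\delta\,Q\bar g_l .
\]
Taking expectations, first given $\bN$, we obtain
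\[
E\T_{c_l}(P_n,Q)-S\le E\big[(1-\delta)\beta_c(\bN)\big]+\Delta_l\,E\delta .
\]
Here $E\delta\le C_k/\sqrt n$ and $\beta_c$ is bounded. Also $\bN\ge\bn(n/2)$ outside an event of exponentially small probability. By Lemmas~\ref{strat}(a) and~\ref{basic}(c), the upper limit in \eqref{Loc} is at most $2(\sqrt2\,\sigma_k'(c)+C_k\Delta_l)$. Let $l\to\infty$, and then $k\to\infty$.

\smallskip\noindent\emph{Step 3: \eqref{Loc} implies $\sigma_k(c)\to0$.}
Fix $\eps>0$, and choose $l(f,g)$ so that the upper limit in \eqref{Loc} is at most $\eps$. Lemma~\ref{pot}(b) provides a finite family $\mathcal C$ of localized costs, which does not depend on $k$. By Lemma~\ref{strat}(c), $\sigma_k(c')\le\sqrt2\,\eps$ for all $c'\in\mathcal C$ and all $k$.

Consider the nearly stratified scheme of level $k$. With probability tending to one, $(f_n,g_n)$ is feasible for some $c'\in\mathcal C$, and then $\hat\T_c=\hat\T_{c'}$. The cell frequencies differ from $P(A)$ and $Q(B)$ by $O_P(n^{-3/4})$. Hence Lemma~\ref{strat}(b) gives
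\[
E[\hat\T_{c'}\,|\,\bN,\bM]=S+\beta_{c'}(\bN,\bM)+O_P(n^{-3/4}),\qquad c'\in\mathcal C\cup\{c\}.
\]
Apply Lemma~\ref{variance} and Chebyshev's inequality to each of these costs. For all large $k$, and then all large $n$, with probability at least $1/2$,
\[
|\hat\T_{c'}-S-\beta_{c'}(\bN,\bM)|\le\eps/\sqrt n\qquad\text{for all }c'\in\mathcal C\cup\{c\}.
\]
For large $n$ we always have $\bn(n/2)\le\bN\le\bn(2n)$, and similarly for $\bM$. Choosing an outcome in both events and using monotonicity, we get
\[
\beta_c(\bn(2n),\bmm(2n))\le\max_{c'\in\mathcal C}\beta_{c'}(\bn(n/2),\bmm(n/2))+2\eps/\sqrt n .
\]
Thus $\sigma_k(c)\le4\sqrt2\,\eps$ for all large $k$.

\smallskip\noindent\emph{Step 4: $\sigma_k(c)\to0$ implies (iii).}
The variables $\sqrt t(\tilde P_{\bn(t)}-P)f^j$ converge jointly in law to $\G_P(f^j-(f^j)^{[k]})$, and they are bounded in $L^2$. Weak duality therefore gives
\[
E\sup_j\big\{\G_P(f^j-(f^j)^{[k]})+\G_Q(g^j-(g^j)^{[k]})\big\}\le\sigma_k(c).
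\]
By Jensen's inequality and symmetry, the expectation in \eqref{cont} is at most $2\sigma_k(c)+\|f^1-(f^1)^{[k]}\|_2$, which tends to $0$. So $\G_P$ is sample continuous, and likewise $\G_Q$.

Put $\rho=\sqrt{nm/(n+m)}\le\sqrt{n\wedge m}$, and let $\bN,\bM$ be the level $k$ counts of the i.i.d.\ samples. The complement of $\mathcal E=\{\bN\ge\bn(n/2),\ \bM\ge\bmm(m/2)\}$ has exponentially small probability, so it contributes $o(1)$ to $EZ$. On $\mathcal E$, the potentials $(f_n,g_n)$ of $(P_n,Q_m)$ are feasible for $(\tilde P_{\bN},\tilde Q_{\bM})$. Hence
\[
Z\le\rho\big(\T_c(\tilde P_{\bN},\tilde Q_{\bM})-S\big)+U,
\]
where
\[
U=\rho\sum_{A\in\mathcal A_k}(P_n-P)(A)\,P_n(f_n|A)+\rho\sum_{B\in\mathcal B_k}(Q_m-Q)(B)\,Q_m(g_n|B).
\]
By Lemma~\ref{strat}(a), the first term contributes at most $\sqrt2\,\sigma_k(c)+o(1)$ to $EZ$. By Lemma~\ref{pot}(a),
\[
U\le\sup_{\Opt}\rho\big\{(P_n-P)f^{[k]}+(Q_m-Q)g^{[k]}\big\}+o_P(1).
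\]
This supremum is a Lipschitz function of the normalized cell counts. By \eqref{envelope}, the cell averages in $U$ are bounded on $\mathcal E$ by $C_k(P_na+Q_mb)$. So $U\ind_{\mathcal E}$ is bounded in $L^{4/3}$, and
\[
\limsup EZ\le\sqrt2\,\sigma_k(c)+E\sup_{\Opt}\big(\sqrt\lambda\,\G_P(f^{[k]})+\sqrt{1-\lambda}\,\G_Q(g^{[k]})\big)\le\sqrt2\,\sigma_k(c)+EZ_\infty .
\]
The last step is Jensen's inequality. Let $k\to\infty$ and use \eqref{sandwich}.

\smallskip\noindent\emph{Step 5: (iii) implies (i) and (ii).}
By Lemma~\ref{strat}(a) at level $0$, $E\T_c(P_n,Q)\le E\T_c(P_n,Q_{jn})$ for every integer $j\ge1$. Hence
\[
\limsup_n\sqrt n\,\big(E\T_c(P_n,Q)-S\big)\le E\sup_{\Opt}\big(\G_P(f)+j^{-1/2}\G_Q(g)\big).
\]
Let $j\to\infty$ and use \eqref{sandwich} to obtain (i). Statement (ii) is symmetric.

\smallskip\noindent\emph{Step 6: (i) implies (iv).}
Fix $k$ and $\delta>0$. Let $\mathcal E_n$ be the event that $\sqrt n|P_n(A)-P(A)|\le\delta$ for all $A\in\mathcal A_k$. Let $\mathcal E_\infty$ be the event that $|\G_P(\ind_A)|\le\delta$ for all these cells. Then $\Pr(\mathcal E_n)\to\Pr(\mathcal E_\infty)>0$. The process $\G_P(f-f^{[k]})$ is independent of $\mathcal E_\infty$, so the last condition in \eqref{sandwich} gives
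\[
\limsup_nE[Z|\mathcal E_n]\le E[Z_\infty|\mathcal E_\infty]\le E\sup_{\Opt}\G_P(f-f^{[k]})+C_k\delta .
\]
On $\mathcal E_n$, for large $n$, the counts are positive and $\bN\le\bn(2n)$. By Lemma~\ref{strat}(a) and (b),
\[
\sqrt n\,\beta_c(\bn(2n))\le\sqrt n\,\beta_c(\bN)\le E[Z|\bN]+C_k\delta\qquad\text{on }\mathcal E_n .
\]
Average over $\mathcal E_n$, and let $n\to\infty$ and then $\delta\to0$. This gives $\sigma_k'(c)\le\sqrt2\,E\sup_{\Opt}\G_P(f-f^{[k]})$, which tends to $0$ by \eqref{cont}.

\smallskip
We have shown that (i), (iii) and (iv) are equivalent, follow from \eqref{integral}, and imply (ii). Exchanging the two marginals shows that (ii) implies (iii). Finally, Lemma~\ref{strat}(d) gives $R(2t)\le\beta_c(\bn(t))$ for each $k$ and all large $t$. So (iv) implies $\sqrt tR(t)\to0$.
\end{proof}

\subsection{Two-sided bounds on the expectation}

We now prove the estimate used in Step~1. It requires first moments only.

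\begin{Theorem}\label{bias}
Suppose that $|c|\le a\oplus b$ and $c\le\bar f\oplus\bar g$, where $a,\bar f\in L^1(P)$ and $b,\bar g\in L^1(Q)$. For every $\tau\le\inf_t\T_c^t$ and every $n\ge1$,
\[
\T_c^n\le E\T_c(P_n,Q)\le E\T_c(P_n,Q_n)\le\tau+\frac2{\sqrt n}\Big(P\bar f+Q\bar g-\tau+\int_1^n(\T_c^t-\tau)\frac{dt}{\sqrt t}\Big).
\]
\end{Theorem}

The choice $\tau=\T_c(P,Q)$ gives the bound stated in the Introduction. In particular, for $0<\gamma<1/2$, the one-sample and two-sample biases are $O(n^{-\gamma})$ if and only if $R(t)=O(t^{-\gamma})$.

In a matching of maximum weight, no edge of positive weight joins two unmatched points. The next lemma shows that this remains nearly true when the unmatched points on the two sides are taken from independent copies of the sample.

\begin{Lemma}\label{matching}
Consider $n$ left and $n$ right random points, all independent, and a bounded Borel weight $W$ on left--right pairs. For a partial matching $M$, let $W(M)$ be its total weight and $|M|$ its number of edges. Assume that for each $s\ge0$, almost surely, matchings that cover different sets of vertices have different values of $W(M)-s|M|$. Let $\alpha$ and $\alpha'$ be the counting measures of the left and right points not covered by a matching of maximum weight. Then
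\[
(E\alpha\otimes E\alpha')(W_+)\le2\,E\max_MW(M).
\]
\end{Lemma}

\begin{proof}
Let $M_s$ maximize $W(M)-s|M|$, and let $\alpha_s,\alpha_s'$ count its uncovered points. Fix $s>0$. The symmetric difference of two matchings is a disjoint union of alternating paths and cycles, and only the paths affect the covered sets.

First, $\alpha\le\alpha_s$ and $\alpha'\le\alpha_s'$. Otherwise some vertex is covered by $M_s$ and not by $M_0$. It is the end of a path in $M_0\triangle M_s$ on which $M_s$ has $e\in\{0,1\}$ more edges than $M_0$. Let $w_0$ and $w_s$ be the weights of the two kinds of edges on this path. Switching $M_0$ along the path shows that $w_s<w_0$. Switching $M_s$ shows that $w_0<w_s-es$, a contradiction.

Next, delete a left vertex $z$, and denote by $M_s^z$, $\alpha_s^z$, $\alpha_s'^{\,z}$ the corresponding objects without $z$. A path of $M_s\triangle M_s^z$ that avoids $z$ could be switched in both matchings. The two changes of value would be strictly negative and would add up to zero, which is impossible. So there is no path if $M_s$ leaves $z$ uncovered, and otherwise there is a single path, which starts at $z$. Its other end is either a left vertex covered only by $M_s^z$ or a right vertex covered only by $M_s$. In all cases
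\[
\xi=\alpha_s-\alpha_s^z\qquad\text{and}\qquad\zeta=\alpha_s'^{\,z}-\alpha_s'
\]
are nonnegative measures of mass at most one, and $\zeta=0$ unless $M_s$ covers $z$.

Now reveal the $2n$ points one at a time, and consider the Doob martingales of $\alpha_s$ and $\alpha_s'$. Let $\xi_0,\zeta_0$ and $\xi_1,\zeta_1$ be the conditional means of $\xi,\zeta$ just before and just after $z$ is revealed. Since $\alpha_s^z$ and $\alpha_s'^{\,z}$ do not depend on $z$, the martingale increments at $z$ are $\xi_1-\xi_0$ and $\zeta_0-\zeta_1$. The mean of their tensor product is
\[
E[\xi_0\otimes\zeta_0]-E[\xi_1\otimes\zeta_1].
\]
On any Borel set this signed measure is at least $-\Pr(M_s\text{ covers }z)$. The same holds for right vertices. By orthogonality of martingale increments, the sum of these $2n$ measures equals $E[\alpha_s\otimes\alpha_s']-E\alpha_s\otimes E\alpha_s'$ on rectangles, and hence on all Borel sets. Optimality of $M_s$ gives $(\alpha_s\otimes\alpha_s')(W>s)=0$. Therefore
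\[
(E\alpha\otimes E\alpha')(W>s)\le(E\alpha_s\otimes E\alpha_s')(W>s)\le2E|M_s| .
\]
The function $s\mapsto\max_M(W(M)-s|M|)$ is piecewise linear with slope $-|M_s|$, and it vanishes for large $s$. Thus $\int_0^\infty|M_s|ds=\max_MW(M)$, and integration in $s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bias}]
The first two inequalities are Lemma~\ref{strat}(d) and (a) at level $0$, whose proofs use only integrability. For the third, subtract a constant so that $\tau=0$. If $n\le4$, the bound $E\T_c(P_n,Q_n)\le P\bar f+Q\bar g$ suffices, so let $n>4$.

By \eqref{approx} in the Appendix, it is enough to treat $c^{[k]}\le\bar f^{[k]}\oplus\bar g^{[k]}$. A coupling of the cell probabilities lifts to a plan that has constant density on each product of cells, so its cost is at least $\inf_t\T_c^t\ge0$. We may thus assume that $\mathcal X$ and $\mathcal Y$ are finite, that $P$ and $Q$ have full support, and that every coupling has nonnegative cost.

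We shall choose prices under which the unmatched points are distributed, in the mean, exactly like $P$ and $Q$. To break ties, attach to the sample points independent marks $U_i,U_j'$, uniform on $[0,\eps]$, and put $c_{ij}=c(X_i,Y_j)+U_i+U_j'$. For $u\in\R^{\mathcal X}$ and $v\in\R^{\mathcal Y}$, let
\[
\Lambda(u,v)=\frac1nE\max_M\sum_{(i,j)\in M}\big(u(X_i)+v(Y_j)-c_{ij}\big),
\]
where $M$ ranges over partial matchings. These weights satisfy the hypothesis of Lemma~\ref{matching} for the marked points. In particular the optimal covered set is a.s.\ unique. Hence $\Lambda$ is differentiable, and $n\,\partial\Lambda/\partial u(x)$ is the expected number of covered left points located at $x$. The same holds for $v$.

For $0<\theta<1$, set
\[
H(\theta)=\max_{u,v}\{\theta(Pu+Qv)-\Lambda(u,v)\}.
\]
The maximum is attained. Indeed, the objective depends only on $u\oplus v$. Matching $X_i$ with $Y_i$ whenever this is profitable gives $\Lambda\ge(P\otimes Q)(u\oplus v-c-2\eps)_+$. So the objective is at most $C-\min(\theta,1-\theta)\|u\oplus v\|_{L^1(P\otimes Q)}$.

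Let $(u,v)$ be a maximizer, let $M$ be an optimal matching for it, and put $\ell(\theta)=Pu+Qv$. The first order conditions say that the covered points have mean counting measures $n\theta P$ and $n\theta Q$. It follows that
\[
H(\theta)=\frac1nE\sum_{(i,j)\in M}c_{ij},\qquad0\le H(\theta)\le\theta(\|c\|_\infty+2\eps).
\]
The lower bound holds because the mean of $\frac1n\sum_M\delta_{(X_i,Y_j)}$ is $\theta$ times a coupling. From $0\le\Lambda(u,v)=\theta\ell(\theta)-H(\theta)$ we get $\Lambda(u,v)\le\ell(\theta)$. Lemma~\ref{matching} now yields
\[
n^2(1-\theta)^2\big[(P\otimes Q)(u\oplus v-c)_+-2\eps\big]\le2n\,\ell(\theta).
\]
Suppose that $\theta\le\theta_0:=1-2/\sqrt n$, so that $t:=n(1-\theta)^2/4\ge1$. For any coupling $\pi\le t\,P\otimes Q$,
\[
\ell(\theta)=\pi(u\oplus v)\le\pi c+t\,(P\otimes Q)(u\oplus v-c)_+\le\pi c+\frac{\ell(\theta)}2+\frac{n\eps}2 .
\]
Hence $\ell(\theta)\le2\T_c^t+n\eps$. The function $H$ is convex, $\ell(\theta)$ is a subgradient at $\theta$, and $H(0+)=0$. Therefore
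\[
H(\theta_0)=\int_0^{\theta_0}\ell(\theta)\,d\theta\le\frac2{\sqrt n}\int_1^{n/4}\T_c^t\,\frac{dt}{\sqrt t}+n\eps .
\]
Finally, complete the matching at $\theta_0$ to a perfect matching in any way, and bound $c$ by $\bar f\oplus\bar g$ on the new edges. This gives $E\T_c(P_n,Q_n)\le H(\theta_0)+(1-\theta_0)(P\bar f+Q\bar g)$. Let $\eps\to0$.
\end{proof}

\section{Semidiscrete costs and Wasserstein distances}\label{sec:app}

Condition \eqref{integral} is checked by modifying an optimal plan. Let $0\le\pi'\le\pi\in\Pi(P,Q)$, where $\pi'$ has mass $w\ge1/t$ and marginals $P',Q'$. To \emph{decouple} $\pi'$ is to replace it by $w^{-1}P'\otimes Q'$. This measure has the same marginals and is at most $t\,P'\otimes Q$. The cost increases by
\begin{equation}\label{decouple}
\frac1{2w}\iint D\,d\pi'd\pi',\qquad D=c(x,y')+c(x',y)-c(x,y)-c(x',y').
\end{equation}
If $|c-u\oplus v|\le a'\oplus b'$ for some functions $u,v$, then \eqref{decouple} is at most $2\pi'(a'\oplus b')$. If $\pi$ is split into pieces of mass at least $1/t$ and every piece is decoupled, the result is a plan bounded by $t\,P\otimes Q$.

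\subsection{Semidiscrete transport with infinite support}

Let $P=\sum_ip_i\delta_{x_i}$, with finitely or countably many atoms. Every plan is of the form $\sum_i\delta_{x_i}\otimes h_iQ$ with $0\le h_i\le1$, so an optimal plan $\pi$ exists by weak compactness. Its density $\omega$ with respect to $P\otimes Q$ satisfies $\omega(x_i,\cdot)\le1/p_i$.

\begin{Corollary}\label{semidiscrete}
Under \eqref{M}, statements (i)--(iv) of Theorem~\ref{main} hold in each of the following cases.
\begin{enumerate}[(a)]
\item $\sum_i\sqrt{p_i}\,(a(x_i)+b_i)<\infty$, where $b_i=\pi(b\,|\,x=x_i)$. This includes every finitely supported~$P$.
\item $\sum_i\sqrt{p_i}\,\sup_y|c(x_i,y)-c(x_1,y)|<\infty$. This includes bounded costs when $\sum_i\sqrt{p_i}<\infty$, and a metric cost $d$ when $\sum_i\sqrt{p_i}\,d(x_i,x_1)<\infty$.
\item $Q=\sum_jq_j\delta_{y_j}$ and $\sum_i\sqrt{p_i}\,a(x_i)+\sum_j\sqrt{q_j}\,b(y_j)<\infty$.
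\end{enumerate}
\end{Corollary}

\begin{proof}
In (a) and (c), take $u=v=0$ and $(a',b')=(a,b)$. In (b), take $u=0$, $v=c(x_1,\cdot)$, $b'=0$, and let $a'(x_i)$ be the supremum in the statement. In (c) we also have $\omega(\cdot,y_j)\le1/q_j$. So in all cases $a'$ and $b'$ are integrable and $\pi((a'\oplus b')\sqrt\omega)<\infty$. Decouple $\pi'=\ind_{\omega>t}\pi+t^{-1}\ind_{\omega\le t}\pi$. The new plan has density at most $2t$, so
\[
R(2t)\le2\pi\big((a'\oplus b')\ind_{\omega>t}\big)+2(Pa'+Qb')/t .
\]
Fubini's theorem gives \eqref{integral}.
\end{proof}

The condition $\sum_i\sqrt{p_i}<\infty$ is necessary if the conclusion is to hold for all bounded costs and all $Q$. Indeed, for $Q=P$ and $c=\ind_{x\ne y}$, Fatou's lemma gives
\begin{equation}\label{TV}
\liminf_n\sqrt n\,E\T_c(P_n,P)=\liminf_n\frac{\sqrt n}2\sum_iE|P_n(\{x_i\})-p_i|\ge\frac13\sum_i\sqrt{p_i(1-p_i)} .
\end{equation}
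If the series diverges, Lemma~\ref{basic}(b) shows that $\sqrt n\,\T_c(P_n,P)$ is not tight.

\begin{Remark}
For finite support, \cite{source} proves the limit (i) assuming only $c(x_i,\cdot)\in L^1(Q)$. This follows from Corollary~\ref{semidiscrete} applied to the bounded cost $(c-\min_ic(x_i,\cdot))\wedge K$. By the bound on the potentials in \cite[Lemma~2.1]{source}, for large $K$ and all $P'$ near $P$, this substitution changes $\T_c(P',Q)$ by a fixed constant and preserves the optimal functions $f$.
\end{Remark}

\subsection{Wasserstein distances with unbounded supports}

\begin{Corollary}\label{wasserstein}
Let $\mathcal X=\R^d$ be a subspace of a separable Hilbert space $\mathcal Y$, and let $c(x,y)=|x-y|^p$ with $p\ge1$. Assume that
\begin{equation}\label{tails}
\int_0^\infty\Big(\sqrt{P(|x|^p>s)}+\sqrt{Q(|y|^p>s)}\Big)ds<\infty .
\end{equation}
\begin{enumerate}[(a)]
\item If $d<2\min(p,2)$, then statements (i)--(iv) of Theorem~\ref{main} hold.
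\item If $p=2$, $\mathcal Y=\R^d$ and $P,Q$ are absolutely continuous, they hold if and only if $d\le3$.
\end{enumerate}
\end{Corollary}

Condition \eqref{tails} implies \eqref{M}, and it follows from finite moments of order $2p+\eps$. It cannot be weakened in general. If $P=Q$ is supported on $\{2^j:j\ge0\}\subset\R$, then $\T_c(P_n,P)$ is at least a constant times $\sum_j2^{jp}|(P_n-P)(\{2^j\})|$. As in \eqref{TV}, tightness then forces \eqref{tails}. For $p=d=1$ and $P=Q$, \eqref{tails} is the condition of \cite{dBGM}. Limits for $\mathcal W_p=\T_c^{1/p}$ follow from the delta method when $P\neq Q$, and from the continuous mapping theorem when $P=Q$. Part (b) concerns the limits in Theorem~\ref{main}. It does not exclude a limit with an additional bias term when $d=4$; compare \cite{HKSM}.

\begin{proof}
(a) Let $\kappa=\min(p,2)$. Put $\Omega_0=\{|x|\vee|y|\le1\}$, and $\Omega_j=\{2^{j-1}<|x|\vee|y|\le2^j\}$ for $j\ge1$. We claim that for $0<h\le1$, the set $\Omega_0$ splits into at most $Ch^{-d}$ Borel sets, within each of which $D\le Ch^\kappa$.

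For $p=1$, use cubes of side $h$ in the variable $x$. For $p>1$, let $V(x,y)\in\R^d$ be the gradient of $c$ in $x$. On $\Omega_0$ it is bounded, and for some $K>0$,
\[
c(x',y)\le c(x,y)+\langle V(x,y),x'-x\rangle+K|x'-x|^\kappa .
\]
Put $z=x-h^{2-\kappa}V(x,y)/(4K)$, and use primes for the values at $(x',y')$. Since $|x-x'|^\kappa\le h^\kappa+h^{\kappa-2}|x-x'|^2$, completing the square gives
\[
D\le-\langle V-V',x-x'\rangle+2K|x-x'|^\kappa\le2K\big(h^\kappa+h^{\kappa-2}|z-z'|^2\big).
\]
Cubes of side $h$ in the bounded variable $z$ prove the claim. By homogeneity, for each $l\ge0$ the set $\Omega_j$ has a partition into at most $C2^{ld}$ sets within which $D\le C2^{jp-l\kappa}$.

Let $\pi$ be optimal and let $w_j=\pi(\Omega_j)$. By \eqref{tails}, $\sum_j2^{jp}\sqrt{w_j}<\infty$. Fix $t\ge1$, and take $L$ with $2^{Ld}\ge t$. For each $j$, start from the restriction of $(1-1/t)\pi$ to $\Omega_j$, and run through the levels $l=L,L-1,\dots,0$. At level $l$, whenever a set of the partition carries remaining mass at least $1/t$, remove that mass as one piece. At most $C2^{ld}/t$ is left in $\Omega_j$ after level $l$. So the mass removed at level $l$ is at most $C\min(w_j,2^{ld}/t)$, and the final remainder is at most $C\min(w_j,1/t)$. All final remainders, together with $\pi/t$, form one last piece. Decoupling every piece gives
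\[
R(t)\le\frac Ct+C\sum_{j,l\ge0}2^{jp-l\kappa}\min(w_j,2^{ld}/t).
\]
Since $\int_0^\infty\min(w,N/t)\,t^{-1/2}dt=4\sqrt{wN}$, the integral in \eqref{integral} is at most
\[
C+C\sum_j2^{jp}\sqrt{w_j}\,\sum_l2^{l(d/2-\kappa)}<\infty .
\]

(b) It suffices to show that $R(t)\ge t^{-2/d}/C$, for this violates the necessary condition of Theorem~\ref{main} when $d\ge4$. Take optimal potentials with $s=c-f\oplus g\ge0$ everywhere. If $x+y=x'+y'$, then
\[
s(x,y)+s(x',y')\ge-D=2|x-x'|^2 .
\]
So on $\{s\le\eps\}$, for each value of $x+y$, the point $x$ lies in a set of diameter at most $\sqrt\eps$. Choose bounded sets $G_1,G_2$ on which the densities are bounded and such that $P(G_1),Q(G_2)\ge3/4$. By Fubini's theorem,
\[
(P\otimes Q)\big((G_1\times G_2)\cap\{s\le\eps\}\big)\le C\eps^{d/2}.
\]
Every coupling gives mass at least $1/2$ to $G_1\times G_2$. If $Ct\eps^{d/2}=1/4$, a coupling bounded by $t\,P\otimes Q$ therefore gives mass at least $1/4$ to $\{s>\eps\}$. Hence $R(t)\ge\eps/4$.
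\end{proof}

\subsection{Optimality of the conditions}

There is a gap between the sufficient condition \eqref{integral} and the necessary condition $\sqrt tR(t)\to0$. It contains, for instance, $R(t)\asymp1/(\sqrt t\log t)$. No condition on the size of $R$ can close it.

\begin{Proposition}\label{sharp}
Let $\phi:[1,\infty)\to(0,\infty)$ be nonincreasing.
\begin{enumerate}[(a)]
\item If $\int_1^\infty\phi(t)t^{-1/2}dt=\infty$, there are a bounded cost and a countably supported $P=Q$ such that $R(t)\le\phi(t)$ for $t\ge2$ and statements (i)--(iv) fail.
\item If $\sqrt t\,\phi(t)\to0$, there are a bounded cost and a probability $P=Q$ such that $R\ge\phi$ and statements (i)--(iv) hold.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Put $\phi_k=\min(\phi(4^k),2^{-k})$ for $k\ge1$, so that $\sum_k2^k\phi_k=\infty$. For each $k$, give $P$ exactly $\lfloor4^k(\phi_k-\phi_{k+1})/2\rfloor$ atoms of mass $4^{-k}$. Place the remaining mass, which is at least $3/4$, at a point $x_0$. Let $c=\ind_{x\ne y}$.

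For $t\ge2$, let $k$ be the least integer with $4^k>t$. The atoms of mass less than $1/t$ have total mass at most $\phi_k/2$. Exchange each of them with an equal mass at $x_0$, and leave the rest in place. This plan has density at most $t$ and cost at most $\phi_k\le\phi(t)$. On the other hand,
\[
\sum_i\sqrt{p_i}\ge\sum_k2^{k-1}(\phi_k-\phi_{k+1})-1\ge\sum_k2^{k-2}\phi_k-1=\infty,
\]
so (i) fails by \eqref{TV}.

(b) Let $P=Q$ be uniform on $[0,1]^3$. Let $c(x,y)=\psi(|x-y|)$, where $\psi(0)=0$ and $\psi(r)=2\phi(1\vee(9r^3)^{-1})$ for $r>0$. A plan bounded by $t\,P\otimes Q$ gives mass at most $1/2$ to $\{|x-y|^3<1/(9t)\}$. Hence $R(t)\ge\phi(t)$. The function $\psi$ is bounded and is $o(r^{3/2})$ at zero, so $\psi(r)\le\eps r^{3/2}+C_\eps r^2$ for every $\eps>0$. For the uniform law on $[0,1]^3$ one has $E\mathcal W_2^2(P_n,Q_n)\le Cn^{-2/3}$, see \cite{Talagrand}. By Jensen's inequality, $\sqrt n\,E\T_c(P_n,Q_n)\to0$. Thus $S_c=\T_c(P,Q)=0$, and Lemma~\ref{strat}(a) and (c) give (iv).
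\end{proof}

\section{Appendix}

\subsection{Proofs of Lemmas}

A coupling of $P_n$ with a probability $\nu$ is at most $nP_n\otimes\nu$. A coupling of $\tilde P_{\bn}$ with $Q$ is at most $\sum_i\delta_{X_i}\otimes Q$. Let $e_l=\|c-c^{[l]}\|_{L^1(P\otimes Q)}$, which tends to $0$. For $\nu=Q$ or $\nu=Q_n$, it follows that
\begin{equation}\label{approx}
\begin{gathered}
|\T_c^t-\T^t_{c^{[l]}}|\le te_l,\qquad E|\T_c(P_n,\nu)-\T_{c^{[l]}}(P_n,\nu)|\le ne_l,\\
E|\T_c(\tilde P_{\bn},Q)-\T_{c^{[l]}}(\tilde P_{\bn},Q)|\le e_l\max_An_A/P(A).
\end{gathered}
\end{equation}
For the step cost $c^{[l]}$, these transport problems are finite linear programs that depend only on the cells containing the sample points. This also settles questions of measurability.

\begin{proof}[Proof of Lemma~\ref{basic}]
(a) Multiply a plan for $(\mu,\nu)$ by $1-\delta$, and add any coupling of the two remainders.

(b) Write an optimal plan as $\frac1n\sum_i\delta_{X_i}\otimes\nu_i$, where the $\nu_i$ are probabilities with average $Q_m$. Replacing $X_i$ by an independent copy $X_i'$ increases the optimal cost by at most $\frac1n(a(X_i)+a(X_i')+2\nu_ib)$. The sum of the squares of these bounds has mean at most $\frac3n(2Pa^2+4Qb^2)$. Treat the second sample in the same way, and apply the Efron--Stein inequality in the form $\Var F\le\sum_iE(F^{(i)}-F)_+^2$.

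(c) This is the argument of \cite{GGPW}. By \eqref{approx} we may assume that $c$ is a step cost. Take an optimal plan between $P_n$ and $Q$, and draw an index $I$ from its conditional law given $y=Y_n$. Then $Ec(X_I,Y_n)=E\T_c(P_n,Q)$, and $I$ is uniform given $X_1,\dots,X_n$. So the points $(X_i)_{i\ne I}$ form an i.i.d.\ sample from $P$, independent of $Y_1,\dots,Y_{n-1}$. Therefore
\[
nE\T_c(P_n,Q_n)\le E\T_c(P_n,Q)+(n-1)E\T_c(P_{n-1},Q_{n-1}),
\]
and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{strat}]
(a) The first inequality is weak duality. For the second, average the optimal plans over the second sample. The measure $\tilde P_{\bn}$ is the average of the measures built on its subsamples with given smaller counts. Monotonicity then follows from the joint convexity of $\T_c$.

(b) Whatever the cell masses, the expected costs are bounded in absolute value by $\max_AP(a|A)+\max_BQ(b|B)$. So we may assume that $\delta$ is less than half of the smallest cell probability. The ratios of old and new masses are then within $1\pm C_k\delta$. Apply Lemma~\ref{basic}(a) in both directions with $(\bar f,\bar g)=(a,b)$, and take expectations.

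(c) Take stratified samples with counts $\bn(2n),\bmm(2n)$. Independently, let $\bN,\bM$ be distributed as the counts of two i.i.d.\ samples of size $n$, conditioned on $\mathcal E=\{\bN\le\bn(2n),\ \bM\le\bmm(2n)\}$. Note that $\Pr(\mathcal E)=1-O(1/n)$. Select uniformly at random subsamples with counts $\bN,\bM$. They are distributed as i.i.d.\ samples conditioned on $\mathcal E$, so the expected cost between their uniform measures is $E\T_c(P_n,Q_n)+O(1/n)$. Given the stratified samples, the means of these uniform measures are $\tilde P_{\bn(2n)}$ and $\tilde Q_{\bmm(2n)}$ with cell masses changed by $O(1/n)$. Convexity and (b) give
\[
\beta_c(\bn(2n),\bmm(2n))\le E\T_c(P_n,Q_n)-S_c+O(1/n).
\]

(d) By \eqref{approx} we may assume that $c$ is a step cost. The mean of an optimal plan between $\tilde P_{\bn}$ and $Q$ belongs to $\Pi(P,Q)$. It is at most $\sum_An_AP(\cdot|A)\otimes Q\le t\,P\otimes Q$.
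\end{proof}

\begin{proof}[Proof of Lemma~\ref{pot}(a)]
In an admissible scheme, the law of large numbers gives $\mu_n\varphi\to P\varphi$ in $L^1$ for every $\varphi\in L^1(P)$, and similarly for $\nu_n$. For $\psi\in L^2(P\otimes Q)$, the variance of $(\mu_n\otimes\nu_n)\psi$ tends to $0$ and its mean tends to $(P\otimes Q)\psi$. From any subsequence we can extract one along which these limits hold a.s.\ for the following countably many functions: $a^2$ and $b^2$; the functions $\ind_A$, $a\ind_A$, $\ind_B$, $b\ind_B$, $c\ind_{A\times B}$ for all cells; and the terms of a maximizing sequence for \eqref{dual}. The latter are a.s.\ feasible on the samples, so $\liminf\T_c(\mu_n,\nu_n)\ge S_c$.

Fix such an outcome. By \eqref{envelope}, $\mu_nf_n^2$ and $\nu_ng_n^2$ are bounded. Any further subsequence thus contains one along which all cell averages $\mu_n(f_n|A)$ and $\nu_n(g_n|B)$ converge. The limits form $L^2$-bounded martingales, so they equal $P(f|A)$ and $Q(g|B)$ for some square integrable $f,g$. Averaging the constraints over cells gives
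\[
f^{[l]}\oplus g^{[l]}\le c^{[l]},\qquad f^{[l]}\le a^{[l]},\qquad g^{[l]}\le b^{[l]}\qquad\text{for all }l .
\]
By martingale convergence, $(f,g)$ is feasible, with $f\le a$ and $g\le b$. Moreover $Pf+Qg=\lim\T_c(\mu_n,\nu_n)\ge S_c$. Hence $(f,g)\in\Opt$ and the limit equals $S_c$. Since the subsequences were arbitrary, both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{duality}]
The preceding proof shows that $\Opt\ne\emptyset$. Since $|\T_c(P_n,Q_n)|\le P_na+Q_nb$, it also gives $E\T_c(P_n,Q_n)\to S_c$. By weak duality and Lemma~\ref{strat}, $S_c\le\T_c^n\le E\T_c(P_n,Q_n)$, so $\T_c^t\downarrow S_c$.

Let $(f,g)\in\Opt$ and put $s=c-f\oplus g$. For $\eps>0$, take a coupling $\pi\ll P\otimes Q$ with $\pi c\le S_c+\eps$. Then $\pi s\le\eps$, and $\pi$-a.e.\ we have $s\ge0$ and $|f(x)|\le s(x,y)+a(x)+2b(y)$. Hence
\[
\big\||f|\wedge K\big\|_2\le\sqrt{K\eps}+\|a\|_2+2\|b\|_2 .
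\]
Let $\eps\to0$ and then $K\to\infty$, and argue in the same way for $g$. Thus $\Opt$ is bounded in $L^2(P)\times L^2(Q)$. It is also closed and convex, so it is weakly compact.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pot}(b)]
For $(f,g)\in\Opt$ and $l=l(f,g)$, consider the pairs whose averages on all cells of level $l$ differ from those of $(f,g)$ by less than $1/(4l)$. They form a weakly open set. Let $F$ index a finite subcover of $\Opt$. By part (a), with probability tending to one, there is $(f,g)\in F$ whose cell averages at level $l=l(f,g)$ are within $1/(2l)$ of the empirical cell averages of $(f_n,g_n)$.

For each fixed cell $B$ we also have, in probability,
\begin{equation}\label{unif}
\max_{x\in\operatorname{supp}\mu_n}\frac{|\nu_n(c(x,\cdot)|B)-Q(c(x,\cdot)|B)|}{1+a(x)}\longrightarrow0 .
\end{equation}
Indeed, the functions $\ind_Bc(x,\cdot)/(1+a(x))$ are bounded in absolute value by $1+b$. On $\{b\le K\}$, use Hoeffding's inequality given the first sample and a union bound over its points, noting that $E\nu_n\to Q$ in total variation. The set $\{b>K\}$ contributes at most $(\nu_n+Q)((1+b)\ind_{b>K})$, which has small mean for large $K$. Since $\nu_n(B)\to Q(B)$, \eqref{unif} follows.

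Now average the constraint $f_n(x)\le c(x,\cdot)-g_n$ over $B\in\mathcal B_l$. With probability tending to one, for all sample points $x$ and all such $B$,
\[
f_n(x)\le Q\big(c(x,\cdot)-g\,\big|\,B\big)+\frac{1+a(x)}{2l}+\frac1{2l}.
\]
Thus $f_n\le\bar f_l$ on the sample. In the same way, $g_n\le\bar g_l$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{variance}]
We use a combinatorial observation, which also underlies \cite{SZ}. Consider an optimal plan between uniform measures on $n+1$ left points and $n$ right points, with dual solution $(f,g)$. In the support of the plan, a set of $j\ge1$ right points has at least $j(n+1)/n$ neighbours, hence at least $j+1$. By Hall's theorem, the support contains a perfect matching after any one left point is deleted. So $(f,g)$ is optimal for all these $n+1$ assignment problems.

Apply this to the sample enlarged by an independent copy $X_i'$ of $X_i$. Replacing $X_i$ by $X_i'$ changes $\hat\T_c$ by exactly $(f(X_i')-f(X_i))/n$, where $f$ is the potential of the enlarged sample.

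Condition on $\bN,\bM$. For a sample with $n+1$ left points, let $v_A$ be the sum of squared deviations of its potential from the average, over the sample points in $A$. Suppose that $X_i$ is drawn from $A$. The $N_A+1$ points of the enlarged sample in $A$ are exchangeable, so $\frac12E(f(X_i')-f(X_i))^2=Ev_A/N_A$. The first sample thus contributes $n^{-2}\sum_AEv_A$ to the Efron--Stein bound on the conditional variance, where the term for $A$ is computed with one extra point in $A$.

We now compare these enlarged samples with a single one. Let $(\mu_n,\nu_n)$ be the admissible scheme in which $r+1$ points, instead of $r$, are drawn from $P$. Let $r_A$ be the number of those points that fall in $A$, and let $E^+$ denote expectation in this scheme. By the multinomial formula, the law of the counts with an extra point in $A$ has density
\[
w_A=\frac{r_A}{(r+1)P(A)}
\]
with respect to the law of the counts under $E^+$. This density is bounded by $1/P(A)$ and tends to $1$ in probability. The contribution of the first sample to $nE\Var(\hat\T_c|\bN,\bM)$ is therefore at most
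\[
\frac1nE^+\sum_Aw_Av_A=E^+V_n+o(1),\qquad V_n=\frac1{n+1}\sum_Av_A=\min_\varphi\mu_n\big((f_n-\varphi)^2\big),
\]
where $\varphi$ ranges over functions that are constant on the cells of $\mathcal A_k$. Here we used that $V_n\le2\mu_na^2+8\nu_nb^2$ by \eqref{envelope}, so that $V_n$ is uniformly integrable.

Fix $\eta>0$. Choose $K>0$ with $\|(a-K/2)_+\|_2+\|(2b-K/2)_+\|_2<\eta$, and put $\delta=\eta^2/(4K)$. Apply Lemma~\ref{pot}(b) with levels $l(f,g)$ such that $\Delta_{l(f,g)}<\delta$. This gives finitely many brackets $(\bar f,\bar g)$, which do not depend on $k$. Let $k$ be so large that $P|\bar f-\bar f^{[k]}|<\delta$ for each of them. With probability tending to one, one of these brackets dominates $(f_n,g_n)$ and satisfies
\[
\mu_n|\bar f-f_n|\le\mu_n\bar f+\nu_n\bar g-\T_c(\mu_n,\nu_n)<\delta,\qquad\mu_n|\bar f-\bar f^{[k]}|<\delta .
\]
Let $\varphi$ be $\bar f^{[k]}$ truncated to $[-K,K]$. By \eqref{envelope}, with probability tending to one,
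\[
\sqrt{V_n}\le\|f_n-\varphi\|_{L^2(\mu_n)}\le\|(|f_n|-K)_+\|_{L^2(\mu_n)}+\sqrt{2K\cdot2\delta}\le2\eta .
\]
Hence $\limsup_nE^+V_n\le4\eta^2$ for all large $k$. The second sample is treated in the same way.
\end{proof}

\end{document}
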